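# Sharp bounds on the sparseness of simple geodesics on hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

*Abstract.* We determine, up to a constant factor in the exponent, how large a disk can be guaranteed to avoid all simple complete geodesics of a closed hyperbolic surface. In genus $g$ there is always such a disk of radius $e^{-Cg}$, while a random surface has none of radius $e^{-cg}$. Inside a prescribed embedded disk of radius $\rho$ there is one of radius $e^{-Cg(g+\log(1/\rho))}$, and this is also optimal.

## 1. Introduction

Closed geodesics are dense on a hyperbolic surface of finite area, but the simple ones are not. Birman and Series [BS] proved that even the union $\mathcal{BS}$ of all simple complete geodesics is nowhere dense. This article is about the size of the gaps that it leaves.

Throughout, $S$ is a complete orientable hyperbolic surface of finite area, of genus $g$ with $n$ cusps, and $\chi=2g-2+n$. The letters $c,C$ denote positive constants, absolute unless stated otherwise, whose values may change from line to line. We put
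$$G_S=\sup_{p\in S}\operatorname{dist}(p,\mathcal{BS}),\qquad K_g=\inf\{G_S : S\text{ closed of genus }g\}.$$

The problem of estimating $K_g$ is due to Buser and Parlier. Theorems 1.1 and 1.2 of [BP1] combine to give $K_g\ge e^{-Cg^5\log g}$. In the opposite direction, they recently used surfaces of large systole to obtain an upper bound of roughly $g^{-2/3}$ along a sequence of genera [BP2]. Our first result is that the true behavior is exponential, and that it is seen on most surfaces.

**Theorem 1.1.** *Every closed surface of genus $g$ satisfies $G_S\ge e^{-Cg}$. A Weil–Petersson random closed surface satisfies $G_S\le e^{-cg}$ with probability tending to $1$ as $g\to\infty$. In particular, for all large $g$,*
$$e^{-Cg}\le K_g\le e^{-cg}.$$

The lower bound comes from a local statement. Call a primitive closed geodesic *short* if its length is at most $1/10$. Let $\ell_1\le\dots\le\ell_h$ be the lengths of the short geodesics, so that $h\le 3\chi/2$, and let $\sigma=\ell_1\cdots\ell_h$, with $\sigma=1$ if $h=0$.

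**Theorem 1.2.** *If $S$ is closed, every disk of radius $\rho\le 1/2$ contains a point $p$ with*
$$\operatorname{dist}(p,\mathcal{BS})\ge \rho\,\sigma^{C}\Big(2+\frac1g\log\frac1\rho\Big)^{-Cg}.$$

If the systole is at least $s$, this is at least $\rho^{1+\varepsilon}(\varepsilon s)^{Cg}$ for $\varepsilon,s\le1/2$. The corresponding bound of [BP1, Theorem 1.2] is $\rho^2e^{-M(g-1)}$, with $M$ of order $s^{-2}\log(1/s)$.

Next we drop all dependence on the geometry. Here [BP1, Theorem 1.3] gives, for disks in the $\varepsilon$-thick part, the doubly exponential bound $\exp\big(-3^{3g-3+n}(2\log\frac1\rho+C_\varepsilon\chi)\big)$.

**Theorem 1.3.** *On any $S$, every embedded disk of radius $\rho\le1/2$ contains a point $p$ with*
$$\operatorname{dist}(p,\mathcal{BS})\ge \exp\Big(-C\chi\big(\chi+\log\tfrac1\rho\big)\Big).$$

The first two theorems might suggest a bound of the form $\rho^Ce^{-C\chi}$. No such bound holds: both terms in the exponent are needed.

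**Theorem 1.4.** *There are $g_0,\rho_0>0$ with the following property. For all $g\ge g_0$ and $\rho\le\rho_0$, some closed surface of genus $g$ has a point $o$ of injectivity radius at least $2\rho_0$ such that every $p\in B(o,\rho)$ satisfies*
$$\operatorname{dist}(p,\mathcal{BS})\le \exp\Big(-cg\big(g+\log\tfrac1\rho\big)\Big).$$

Our lower bounds follow the strategy of [BS] and [BP1], which is to count simple segments and compare areas. The encoding of segments by a Voronoi decomposition and winding numbers is adapted from [BP1]. What we add is a Poincaré series estimate that is uniform over moduli space, and a stopping time.

For the upper bound in Theorem 1.1 we construct a simple segment of length $cg$ centered at any given point. This is far beyond the length $\sqrt g$ at which most closed geodesics of a random surface cease to be simple [WX], [DS]. The construction is inspired by methods for embedding paths and trees in expander graphs [FP], [AC]. Both upper bounds intersect two Cantor sets of directions, in the spirit of Hall's theorem [H].

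Unlike those of [BP1], our constants are not computed. We also do not decide whether $\frac1g\log K_g$ converges, or whether the logarithm in Theorem 1.2 is needed.

**Organization.** Section 2 finds gaps near short geodesics and Section 3 counts simple segments. Theorems 1.2 and 1.3 and the first half of Theorem 1.1 are proved in Section 4. The second half is proved in Section 5, and Theorem 1.4 in Section 6. Two auxiliary lemmas are deferred to the appendices.

## 2. Gaps near short geodesics

The following is a version of [BP1, Theorem 1.1] that takes advantage of having many short geodesics. The gaps it produces are of the kind found by McShane [Mc]. Cusps are regarded as having length $0$.

**Proposition 2.1.** *Let $j\ge1$ and $a_j=(j/200\chi)^2$. If at least $j$ of the cusps and short geodesics have length at most $a_j$, then $G_S\ge a_j$.*

We first fix notation for collars and cusps. A *core* is a lift to $\mathbb H$ of a short geodesic, or a parabolic fixed point. To a core of length $\ell>0$ we attach the function $f=\ell\sinh z$, where $z$ is the signed distance to it. To a parabolic fixed point we attach $f=1/\operatorname{Im}\zeta$, in a half-plane coordinate in which its stabilizer is generated by $\zeta\mapsto\zeta+1$. We use four standard facts.

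- **(F1)** Along unit speed geodesics $f''=f$. Moreover $|\nabla f|^2=f^2+\ell^2$.
- **(F2)** The sets $\{|f|<3/2\}$ of distinct cores are disjoint, by the collar theorems [B, Chapter 4].
- **(F3)** A lift of a simple complete geodesic that meets $\{|f|\le1\}$ meets the core, possibly at infinity. Otherwise it would cross its image under a generator of the stabilizer; see [BP1, Lemma 2.3].
- **(F4)** $|\nabla f(x)|$ is at least the injectivity radius at the projection of $x$. Indeed, that generator moves $x$ a distance $d$ with $\sinh(d/2)\le|\nabla f(x)|$.

We also recall the distance $d$ between two points that lie at distances $a,a'$ from a line and whose projections to it are $\tau$ apart:
$$\cosh d=\cosh a\cosh a'\cosh\tau\pm\sinh a\sinh a'. \tag{1}$$
The plus sign applies when the points are on opposite sides.

*Proof of Proposition 2.1.* Put $H=7\chi/j$. Since $j\le3\chi$, we have $H\ge2$. Modulo its stabilizer, each set $\{|f|<H\}$ has area at least $H$, and $jH>\operatorname{area}(S)$. So there are two distinct cores, of lengths $\ell,\hat\ell\le a_j$, whose sets $\{|f|<H\}$ and $\{|\hat f|<H\}$ meet.

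Place their common perpendicular on the imaginary axis, with the first core on top. After scaling, with $\zeta=x+iy$,
$$f=\frac{1-\ell^2|\zeta|^2/4}{y},\qquad \hat f=\frac{|\zeta|^2-D^2\hat\ell^2/4}{Dy}$$
for some $D>0$. The cores are $|\zeta|=2/\ell$ and $|\zeta|=D\hat\ell/2$. By (F2), $\hat f(i)>1$, so $D<1$.

The two sets are convex and symmetric, so they share a point $iy$ between the cores. There $1/y<H+\ell/2<2H$ and $y/D<H+\hat\ell/2<2H$. Hence
$$D>1/(4H^2)>200a_j.$$

Suppose that a lift of a simple complete geodesic passes through a point $x+iy$ of the rectangle $[D/8,D/4]\times[2,3]$. By (F3) it has an endpoint $\xi$ with $|\xi|\ge2/\ell$. Its other endpoint $\xi'$ satisfies
$$|\xi'-x|=\frac{y^2}{|\xi-x|}\le5\ell\le\frac D{40}.$$
Both endpoints have modulus greater than $D\hat\ell/2$, so the line misses the second core, even at infinity. But on its way to $\xi'$ it passes height $D/2$ with real part in $[D/10,11D/40]$, and there $0<\hat f<1$. This contradicts (F3).

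The center of the rectangle is therefore at distance at least $D/48>a_j$ from all such lifts. ∎

## 3. Counting simple segments

### 3.1. A cell decomposition

Across each short geodesic draw a perpendicular segment with endpoints on $\{f=\pm1\}$. In each cusp draw a ray from $\{f=1\}$ to the cusp. These are the *long edges*.

The geodesic loops that start at their endpoints and go once around the collar or cusp bound annuli and punctured disks, the *thin pieces*. The half-length of such a loop has hyperbolic sine less than $0.51$, so $|f|>1/2$ along it by (F1). Thus a lifted thin piece contains $\{|f|\le1/2\}$ and is contained in $\{|f|\le1\}$. In particular, the boundary points of the $k$-th annulus are at distance between $w_k$ and $w_k+1$ from its core, where
$$w_k=\log(1/\ell_k)>2.$$

On the closure $S'$ of the remaining part of $S$, the injectivity radius is at least $1/20$. A maximal $\frac1{200}$-separated subset of $S'$ has at most $C\chi$ points, by area. Its Voronoi cells cut $S'$ into geodesic polygons of diameter at most $1/100$ with boundedly many sides. We triangulate these along diagonals.

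The sides of the triangles are the *short edges*, and the lifts of the closed triangles are the *tiles*. A unit disk in $\mathbb H$ meets at most $C$ tiles and, by (F2), at most $C$ lifted thin pieces.

The *cells* are the triangles, together with the thin pieces cut open along their long edges. There are at most $C\chi$ cells, and each is a polygon with at most $C$ sides.

### 3.2. A Poincaré series

**Proposition 3.1.** *Let $Q_0$ be a tile, $I\subset\{1,\dots,h\}$ and $0<\alpha\le1/2$. Consider the tiles $Q$ joined to $Q_0$ by a geodesic segment whose projection is embedded and meets only short geodesics with index in $I$. Then*
$$\sum_Q e^{-\alpha\operatorname{dist}(Q_0,Q)}\le (C/\alpha)^{C\chi}\prod_{k\in I}\ell_k^{\,2\alpha-1}.$$

For $\alpha=1/2$ the bound does not depend on the geometry of $S$.

*Proof.* For each $Q\neq Q_0$ choose such a segment, of length $t$. After a small perturbation, it misses the vertices and has its endpoints in the interiors of $Q_0$ and $Q$. Let $N$ be its number of crossings with short edges.

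*Encoding.* Discard the parts before the first crossing and after the last. For each cell and each pair of its sides, record the number of arcs joining that pair. Let $M_k$ be the number for the two copies of the long edge in the $k$-th annulus.

An embedded arc in a thin piece with both ends on the same boundary loop crosses the long edge at most once. Otherwise a lift of it and the next translate would have linked endpoints. So in a cusp no arc joins the two copies of the long edge, and only arcs traversing the annulus contribute to $M_k$.

The remaining numbers count arcs with an end on a short edge. They form a vector $x\in\mathbb N^E$ with $E\le C\chi$, whose sum $|x|$ satisfies $N-1\le|x|\le2N$.

We also record, for the first and the last crossing, the edge, the direction of crossing, and the rank among the crossings on that edge. Given $x$, there are at most $C\chi^2(|x|+1)^2$ possibilities.

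Disjoint arcs in a polygon are determined up to isotopy by the recorded numbers. Once the two extreme points are known, there is only one way to match the arcs along the edges. So the data determine the sequence of edges crossed, and hence $Q$.

*Length.* Let the traversing arcs have lengths $t_1,\dots,t_J$. Removing them leaves $J+1$ intervals containing all crossings with short edges. Hence $N\le C(t-\sum t_i+J+1)$.

If the $i$-th arc traverses the $k$-th annulus and its projection to the core has length $\tau_i$, then (1) gives $t_i\ge2w_k+\tau_i-3$. The $\tau_i$ belonging to this annulus add up to at least $M_k\ell_k$. As $2w_k>4$, we obtain
$$t\ \ge\ cN-1+\sum_i(t_i-1)\ \ge\ c|x|+\sum_{k:\,M_k>0}(2w_k+M_k\ell_k)-C\chi .$$

*Summation.* We have $\operatorname{dist}(Q_0,Q)\ge t-1$, and $M_k=0$ for $k\notin I$. So the series is at most
$$e^{C\chi}\sum_{x\in\mathbb N^E}(|x|+1)^2e^{-c\alpha|x|}\ \prod_{k\in I}\Big(1+\ell_k^{2\alpha}\sum_{M\ge1}e^{-\alpha M\ell_k}\Big).$$
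The sum over $x$ is at most $(C/\alpha)^{E+2}$, and the $k$-th factor is at most $(2/\alpha)\ell_k^{2\alpha-1}$. ∎

## 4. Local lower bounds

### 4.1. The area argument

Let $\tilde o\in\mathbb H$ be a lift of the center of the given disk. In this section a *line* is a lift of a non-closed simple complete geodesic that meets $B(\tilde o,1)$. We split each line into two *rays* starting in $B(\tilde o,1)$.

Every simple closed geodesic is accumulated by a non-closed one that spirals in an adjacent pair of pants. So to obtain a gap of radius $e^{-L}$, with $L\ge1$, it suffices to show that the $e^{-L}$-neighborhoods of the lines do not cover $B(\tilde o,\rho)$.

The *cost* of a family of lines is the area that their $e^{-L}$-neighborhoods cover in $B(\tilde o,\rho)$. We will make the total cost smaller than $\rho^2$. In the counts below, bounded errors in times and positions only affect the constants.

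**Lemma 4.1.** *Let $t\le L$ and let $U^+,U^-$ be unit disks. The lines whose two rays meet $U^+$ and $U^-$ respectively, at times at least $t$, have cost at most $C\rho e^{-t}$.*

*Proof.* We may assume $t\ge2$. Fix one such line. Along any other, the hyperbolic sine of the signed distance to the first solves $y''=y$. It is bounded at some time $\ge t$ and at some time $\le-t$, so it is $O(e^{-t})$ on $[-2,2]$. The covered set thus lies in a strip of width $Ce^{-t}$. ∎

### 4.2. Bounds in terms of the short geodesics

*Proof of Theorem 1.2.* Consider a segment of length $u$ that starts in a given unit disk and stays in a lift of the $k$-th annulus. It ends within $w_k+1$ of the core, and its projection to the core has length $u+O(w_k)$. Its endpoint therefore lies in one of $Cw_ke^{w_k}\le C\sigma^{-2}$ unit disks.

This bounds the number of positions at time $L$ of the rays that have not yet met a tile. For the other rays, let $u$ be the integer part of the first time a tile is met. Given $u$, there are at most:

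- $C\sigma^{-2}$ choices for the first tile;
- $(C/\alpha)^{Cg}\sigma^{-1}e^{\alpha(L-u)}$ choices for the last tile met up to time $L$, by Proposition 3.1;
- $C\sigma^{-2}$ choices of a unit disk containing the final position.

Summing over $u$, the positions at time $L$ are covered by $(C/\alpha)^{Cg}\sigma^{-5}e^{\alpha L}$ unit disks. By Lemma 4.1, the total cost is less than $\rho^2$ when
$$(1-2\alpha)L=\log\tfrac1\rho+10\log\tfrac1\sigma+Cg\log\tfrac C\alpha .$$
Take $4\alpha=g/(g+\log\frac1\rho)$. Then $(1-2\alpha)^{-1}\le1+4\alpha\le2$ and $4\alpha\log\frac1\rho\le g$. Hence
$$L\le\log\tfrac1\rho+20\log\tfrac1\sigma+Cg\log\big(2+\tfrac1g\log\tfrac1\rho\big).\qquad ∎$$

*Proof of the lower bound in Theorem 1.1.* If $\ell_j\le a_j$ for some $j$, Proposition 2.1 gives $G_S\ge c/g^2$. Otherwise
$$\sigma\ge a_1\cdots a_h=200^{-2h}\,(h!/\chi^h)^2\ge e^{-Cg},$$
because $\chi^h/h!\le e^\chi$. Now apply Theorem 1.2 with $\rho=1/2$. ∎

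### 4.3. Bounds that depend only on the topology

We will stop following a line once one of its rays is well into a long stay in a thin piece. The next lemma shows that few positions are possible at that moment.

**Lemma 4.2.** *Let $x\in\mathbb H$ project to a point of injectivity radius at least $\rho$, and let $0\le v\le u$. Consider the geodesics that start within distance $1$ of $x$ and stay in one lifted thin piece for time at least $u$. Their positions at time $v$ are covered by $C(1+\rho^{-1/2}e^{v-u/2})$ unit disks.*

*Proof.* We may fix the piece and assume $u\ge2$. Replace each geodesic by the one from $x$ through its position at time $u$. This changes positions up to time $u$ by a bounded amount, so by (F1) the new geodesic has $|f|\le C$ at time $u$. That value of $f$ is
$$f(x)\cosh u+|\nabla f(x)|\cos\theta\,\sinh u,$$
where $\theta$ is the initial angle with $\nabla f$. By (F4), $\cos\theta$ is confined to an interval of length $Ce^{-u}/\rho$. So $\theta$ is confined to two intervals of length $C\rho^{-1/2}e^{-u/2}$. ∎

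*Proof of Theorem 1.3.* Let $W\ge1$ be a parameter and put $L=(2h+7)W$.

An *excursion* of a ray is a maximal time interval spent outside the tiles. It is *long* if it lasts more than $2W$. The *stopping time* of the ray is $W$ plus the starting time of its first long excursion, or $\infty$ if there is none.

Let $\mathcal Q$ be the set of tiles met by some ray no later than its stopping time. Put
$$|Q|=\operatorname{dist}(\tilde o,Q),\qquad Z(\alpha)=\sum_{Q\in\mathcal Q}e^{-\alpha|Q|}.$$

*The series.* A ray contributing to $\mathcal Q$ meets its first tile at a time whose integer part $u$ is at most $2W$. By Lemma 4.2 there are at most $C\rho^{-1/2}e^{u/2}$ choices for this tile. Traversing the $k$-th annulus takes time at least $2w_k$, so only annuli with $\ell_k\ge e^{-W}$ are traversed before the stopping time. Proposition 3.1 gives
$$Z(\tfrac12)\le B,\qquad Z(\tfrac14)\le Be^{(h+1)W/2},\qquad\text{where } B=W\rho^{-1/2}e^{C\chi}. \tag{2}$$

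Now consider the rays with stopping time at least $t$. Apply Lemma 4.2 from the last tile met up to time $t$, or from $\tilde o$ if there is none. It shows that their positions at time $t$ are covered by at most
$$C\rho^{-1/2}e^{t/2}+C\sum_{Q\in\mathcal Q}e^{(t-|Q|)/2}\le CBe^{t/2} \tag{3}$$
unit disks.

*Lines that stop.* Suppose the smaller of the two stopping times of a line is $t\le L$.

If the corresponding long excursion starts from a tile $Q$, then $t=|Q|+W+O(1)$. By Lemma 4.2 with $u=2W$ and $v=W$, this ray is at time $t$ in one of $C$ unit disks determined by $Q$. If instead the ray begins inside that excursion, then $t=W$ and there are $C\rho^{-1/2}$ disks.

The other ray is controlled by (3). By Lemma 4.1, the cost of all these lines is at most
$$C\rho B\Big(\rho^{-1/2}e^{-W/2}+\sum_{Q\in\mathcal Q}e^{-(|Q|+W)/2}\Big)\le C\rho B^2e^{-W/2}.$$

*Lines that do not stop.* If both stopping times exceed $L$, each ray meets a tile of $\mathcal Q$ at some time in $[L-2W,L]$. There are at most $Ce^{L/4}Z(\frac14)$ such tiles. By (2) and Lemma 4.1, the cost is at most
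$$C\rho\, e^{2W-L}\,e^{L/2}B^2e^{(h+1)W}=C\rho B^2e^{-W/2}.$$

*End of the proof.* The total cost is at most $W^2e^{C\chi-W/2}$. This is less than $\rho^2$ if $W$ is a large enough absolute multiple of $\chi+\log\frac1\rho$. We obtain a gap of radius
$$e^{-L}\ge\exp\big(-C(h+1)(\chi+\log\tfrac1\rho)\big),$$
and $h\le3\chi/2$. ∎

## 5. Small gaps on expanders

In this section $S$ is closed, and $\lambda_1$ is the first positive eigenvalue of its Laplacian.

**Theorem 5.1.** *For every $\lambda>0$ there are $s,c>0$, and for every $A\ge1$ there are then $r,g_0$, with the following property. Suppose that $g\ge g_0$ and that*

1. *$\lambda_1\ge\lambda$;*
2. *the systole is at least $1/A$, and at most $A$ primitive closed geodesics have length at most $s$;*
3. *every ball of radius $4r$ is isometric to a ball in $\mathbb H$ or in a hyperbolic cylinder.*

*Then $G_S\le e^{-cg}$.*

This implies the second half of Theorem 1.1, by three known facts about Weil–Petersson random surfaces as $g\to\infty$.

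- For some absolute $\lambda>0$, condition 1 holds with probability tending to $1$ [M].
- The number of primitive closed geodesics of length at most $x$ converges in law to a Poisson variable of mean $\int_0^x(\cosh t-1)\,dt/t$ [MP]. So the limiting probability of condition 2 tends to $1$ as $A\to\infty$.
- For each fixed $r$, condition 3 holds with probability tending to $1$ [MT].

Since $c$ does not depend on $A$, the claim follows.

To prove Theorem 5.1 we fix $p\in S$ and choose a direction at $p$ through nested intervals, keeping both ends of the geodesic away from the part already drawn. The following lemma then concludes. It is a special case of [BP2, Theorem 1.1], and Appendix A gives a direct proof.

**Lemma 5.2.** *Let $L\ge10$, and let $\gamma:\mathbb R\to S$ be a unit speed geodesic such that*
$$\operatorname{dist}(\gamma(t),\gamma(t'))\ge\min\{|t-t'|,5\}\quad\text{for all } |t|\le L,\ t'\in\mathbb R. \tag{4}$$
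*Then $\operatorname{dist}(\gamma(0),\mathcal{BS})\le Ce^{-L}$.*

### 5.1. Intervals of directions and a potential

Let $\gamma_\theta$ be the geodesic through $p$ with direction $\theta$, and $\tilde\gamma_\theta$ its lift through a fixed lift $\tilde p$. We will choose an integer $b=e^T\ge32$, a time $t_0\ge T$, and an interval $I_0$ of directions of length $e^{-t_0}$.

Repeated division into $b$ equal *children* gives intervals of generation $k$, of length $e^{-t_k}$ with $t_k=t_0+kT$. To such an interval $I$, with center $\theta$, we attach the two points $x_I^\pm=\tilde\gamma_\theta(\pm t_k)$. Their projections to $S$ carry the same names.

For every $\theta'\in I$, the point $\tilde\gamma_{\theta'}(\pm t_k)$ is within $1/2$ of $x^\pm_I$. The points of one generation and one sign are $\frac13$-separated in $\mathbb H$.

Write $|F|$ for the area of a set $F$, and $V_R$ for the area of a disk of radius $R$ in $\mathbb H$. Let $\langle u\rangle$ be the mean of $u\in L^2(S)$, and let $\mathcal Au(x)$ be the mean of the lift of $u$ over $B(x,T+3)$.

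On an eigenfunction with eigenvalue $z(1-z)$, the operator $\mathcal A$ acts as multiplication by the mean over this disk of the spherical function
$$\varphi_z(t)=\frac1{2\pi}\int_0^{2\pi}(\cosh t+\sinh t\cos\theta)^{-z}\,d\theta .$$
By condition 1, for nonconstant eigenfunctions we may take $z_0\le\operatorname{Re}z\le1/2$ with $z_0=z_0(\lambda)>0$. In this range $\varphi_z(t)\to0$ uniformly as $t\to\infty$. Let $\beta$ be an absolute constant, specified in Lemma 5.3. We fix $T=T(\lambda)$ so large that
$$\|\mathcal Au-\langle u\rangle\|_2\le\frac{\|u\|_2}{2\beta}\quad\text{for all }u.$$

For measurable $F\subset S$, the map
$$u\longmapsto\max\{0,\ \mathbf 1_F+\beta(\mathcal Au-\langle u\rangle)\}$$
is then a contraction of $L^2(S;\mathbb R)$ with ratio $1/2$. Its fixed point $u_F\ge0$ satisfies $u_\emptyset=0$ and
$$\|u_F-u_{F'}\|_2\le2\,\|\mathbf 1_F-\mathbf 1_{F'}\|_2. \tag{5}$$
We only use sets with $|F|\le|S|/(16\beta^2)$. For these, (5) and the Cauchy–Schwarz inequality give $\beta\langle u_F\rangle\le1/2$. Hence
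$$u_F\ge\mathbf 1_F+\beta\mathcal Au_F-\tfrac12. \tag{6}$$

Put $\Phi_F(x)=\int_{B(x,1)}u_F$, the integral being taken in $\mathbb H$. Call $x$ *$F$-safe* if $\Phi_F(x)\le1$. Since $V_1>2$, (6) shows that *the unit disk about an $F$-safe point is not contained in $F$*.

**Lemma 5.3.** *If both points of $I$ are $F$-safe, then for at least half of the children of $I$ we have $\Phi_F\le1/2$ at both points.*

*Proof.* Fix a sign and let $x=x_I^\pm$. Integrating (6) over $B(x,1)$ gives
$$\beta\,\frac{V_1}{V_{T+3}}\int_{B(x,T+2)}u_F\ \le\ \beta\int_{B(x,1)}\mathcal Au_F\ \le\ 1+\frac{V_1}2 .$$
The unit disks about the corresponding points of the children lie in $B(x,T+2)$ and have bounded overlap. So the values of $\Phi_F$ at these points add up to at most $C_1b/\beta$, with $C_1$ absolute. Take $\beta=8C_1$. Then for each sign at most $b/4$ of the values exceed $1/2$. ∎

### 5.2. Starting the construction

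Put $R=2T+7$. Let $m$ be a large integer depending only on $T$, specified in Section 5.3, and put $\Lambda=mT$ and $s=40\Lambda$.

**Lemma 5.4.** *There is $t_0=t_0(A,\Lambda)\ge3\Lambda$ with the following property. If conditions 2 and 3 hold with $r\ge20\Lambda$, one can choose $I_0$ so that for every $\theta\in I_0$:*

- *$\gamma_\theta$ preserves distances on $[-r,r]$;*
- *the injectivity radius at $\gamma_\theta(t)$ is at least $20\Lambda$ for $t_0\le|t|\le r$.*

*Proof.* By condition 3 we may work in $\mathbb H$, where there is nothing to prove, or in a cylinder whose core has length at least $1/A$. Consider the strip of points whose projection to the axis lies within $1/(4A)$ of that of $\tilde p$. By (1), it maps to the cylinder preserving distances.

If $\tilde p$ is far from the axis, in terms of $A$, the strip contains every line through $\tilde p$ making an angle of at least $\pi/4$ with the perpendicular to the axis. Otherwise it contains every line through $\tilde p$ whose angle with that perpendicular is small enough, in terms of $A$.

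In both cases we get an interval of directions, of length depending only on $A$, for which $\tilde\gamma_\theta$ stays in the strip and $\tilde\gamma_\theta(t)$ is at distance at least $|t|-C(A)$ from the axis. Any large enough $t_0$ will do. ∎

Let $E$ be the union of $B(p,t_0+R)$ and the set of points of injectivity radius less than $20\Lambda$. By condition 2, $|E|\le j_0$ for an integer $j_0=j_0(A,\lambda)$. Choose sets $\emptyset=E_0\subset E_1\subset\cdots$ with $|E_{j+1}\setminus E_j|\le1$ and $E_j=E$ for $j\ge j_0$. Put
$$r=t_0+(j_0+20)\Lambda,\qquad v=1+2mV_R,\qquad J=\Big\lfloor\frac{|S|}{16\beta^2v}\Big\rfloor .$$
For large $g$ we have $J>j_0+20$ and $J\ge c(\lambda)g$.

### 5.3. The induction

We construct nested intervals $I_k$ of generation $k$, with points $x_k^\pm$. Define
$$F_j=E_j\cup\bigcup_{0\le k\le(j-1)m}\big(B(x_k^+,R)\cup B(x_k^-,R)\big).$$
Then $F_0=\emptyset$ and $|F_{j+1}\setminus F_j|\le v$, so Section 5.1 applies to $F_j$ for $j\le J$. We require, for $0\le j\le J$:

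- **(a)** the points $x_k^\pm$ are $F_j$-safe for $jm\le k<(j+1)m$;
- **(b)** the distance on $S$ between $x^+_{jm}$ and $x^-_{jm}$ is at least $6\Lambda$.

Suppose that $j<J$, that $I_{jm}$ has been chosen, and that its points are $F_j$-safe and satisfy (b). This holds for $j=0$ by Lemma 5.4. Note that $F_{j+1}$ is already determined.

The injectivity radius at $x_{jm}^\pm$ is at least $19\Lambda$. For $j<j_0$ this comes from Lemma 5.4, and for $j\ge j_0$ from safety.

Applying Lemma 5.3 a total of $m$ times gives at least $(b/2)^m$ candidates for $I_{(j+1)m}$. For each of them (a) holds, and $\Phi_{F_j}\le1/2$ at both final points. We discard two kinds of candidates.

*Unsafe candidates.* For either sign, the unit disks about the final points have bounded overlap and lie in an embedded disk. At a final point that is not $F_{j+1}$-safe we have $\Phi_{F_{j+1}}-\Phi_{F_j}>1/2$. By the Cauchy–Schwarz inequality and (5), at most $Cv$ candidates have such a point.

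*Candidates violating (b).* Let $D$ be the distance on $S$ between $x_{jm}^+$ and $x_{jm}^-$. If $D\ge9\Lambda$, no candidate violates (b).

Otherwise take lifts $y^\pm$ at distance $D$, and let $\Gamma$ be the line through them. The corresponding lifts $z^\pm$ of the final points lie at distance between $\Lambda$ and $\Lambda+\frac12$ from $y^\pm$.

Discard a candidate if, for some sign, the projection of $z^\pm$ to $\Gamma$ is more than $\Lambda/4$ from $y^\pm$. Such points lie in sectors of angle $Ce^{-\Lambda/4}$ at $y^\pm$, so at most $Cb^{3m/4}$ candidates are discarded.

For the others, both $z^\pm$ are at least $3\Lambda/4$ from $\Gamma$. Then (1) gives
$$\operatorname{dist}(z^+,z^-)\ge(D-\Lambda/2)+3\Lambda/2-C\ge6\Lambda$$
if $m$ is large. This distance is at most $11\Lambda+1$, which is below the injectivity radius at $z^+$. So it is also the distance on $S$.

Since $b\ge32$ and $v$ is linear in $m$, we can fix $m=m(T)$ with
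$$(b/2)^m>Cv+Cb^{3m/4}.$$
A candidate then survives, and the induction continues. Once $I_{Jm}$ is chosen, we use Lemma 5.3 to continue indefinitely with all later points $F_J$-safe.

### 5.4. End of the proof of Theorem 5.1

Let $\theta\in\bigcap I_k$, $\gamma=\gamma_\theta$ and $L=t_0+(J-1)\Lambda$. We check (4). We may assume $|t|\le|t'|$ and, by Lemma 5.4, $|t'|>r$.

Let $t_k\le|t'|<t_{k+1}$. Then $\gamma(t')$ is within $T+\frac12$ of one of $x_k^\pm$. This point is $F_j$-safe for $j=\min\{J,\lfloor k/m\rfloor\}\ge j_0$.

Suppose first that $|t|\le t_0$ or $|t|\le|t'|-2\Lambda$. Then $\gamma(t)$ is within $T+\frac12$ of the center of a disk of radius $R$ contained in $F_j$. Safety gives
$$\operatorname{dist}(\gamma(t),\gamma(t'))\ge R-2T-2=5.$$

Otherwise $|t|$ and $|t'|$ are both within $2\Lambda$ of some $t_{im}$ with $i\le J$. If $t$ and $t'$ have opposite signs, (b) shows that the distance is at least $2\Lambda-1\ge5$. If they have the same sign, the distance is $|t-t'|$, because the injectivity radius at $x^\pm_{im}$ is at least $19\Lambda$.

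By Lemma 5.2, $\operatorname{dist}(p,\mathcal{BS})\le Ce^{-L}\le e^{-cg}$ for large $g$, with $c$ depending only on $\lambda$. ∎

## 6. Small gaps on chains of collars

We now prove Theorem 1.4. The idea is as follows. Sending a ray to the core of a collar constrains its direction for a long time, but the ray is unconstrained for an equally long time on its way out. We let the two ends of a geodesic cross collars alternately, and steer each while the other is free.

The following building block, constructed in Appendix B, allows each collar to be wider than the one before.

**Lemma 6.1.** *For every $\eta>0$ there are $\delta,\mu,\ell^*>0$ with $\delta^2e^\mu\le\eta$, and a compact connected orientable surface $Y$ whose boundary consists of $\nu$ "entrances" and $\nu$ "exits", with the following property. For all $\ell,\ell'\le\ell^*$, there is a hyperbolic metric on $Y$ such that:*

- *the entrances are geodesics of length $\ell$ and the exits are geodesics of length $\ell'$;*
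- *every arc of length $\delta\ell$ on an entrance contains the foot of a simple orthogeodesic that ends on an exit and has length at most $\log\frac1{\ell\ell'}+\mu$.*

### 6.1. The surface

Fix such a block for a small absolute $\eta$, specified below. Let $l_0=C_0\rho$, with $C_0$ a large absolute constant, and let $l_j=l_0e^{-j}$. We take $\rho_0$ small enough that $l_0\le\ell^*$.

Let $P$ be a pair of pants with cuffs of lengths $l_0,l_1,1$. For $0\le j<k$, let $Y_j$ be the block with entrances of length $l_j$ and exits of length $l_{j+2}$. Glue the first two cuffs of $P$ to one entrance of $Y_0$ and one entrance of $Y_1$. Glue the exits of $Y_j$ to the entrances of $Y_{j+2}$. All twists are arbitrary.

The result has $4\nu-1$ boundary curves. Close it up with a connected hyperbolic surface having the same boundary lengths and any genus $g'\ge0$. The closed surface $S$ satisfies
$$2g-2=k|\chi(Y)|+4\nu-2+2g'.$$
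So every large $g$ is obtained with $k\ge cg$.

### 6.2. Windows

Fix $p\in\mathbb H$. For an arc $J\subset\partial\mathbb H$, let $|J|$ be its visual size from $p$, and let $J^*$ be the antipodal arc.

For a line $A$ missing $p$, let $A^\infty$ be the closed arc behind $A$. We parametrize its interior by orthogonal projection to $A$, using arclength $\tau$ measured from the foot of $p$. A *window* is a subarc of $\tau$-length $1$.

Take $A$ to be the imaginary axis and $|p|=1$, $\operatorname{Re}p<0$. The visual measure is then $2e^\tau\operatorname{Im}p\,|p-e^\tau|^{-2}\,d\tau$. Up to absolute factors this is $|A^\infty|e^{-|\tau|}d\tau$. Hence:

- **(W1)** On a window $J$, the visual measure is comparable to $|J|\,d\tau$.
- **(W2)** $A^\infty$ contains a window of any prescribed size at most $c|A^\infty|$.

### 6.3. Proof of Theorem 1.4

*The first two windows.* Let $A_0,A_1$ be lifts of the first two cuffs of $P$, joined by a lift of their seam. The seam has length $2\log(1/l_0)+O(1)$. Let $J_0\subset A_0^\infty$ be the window centered at its foot.

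Let $\tilde o$ lie on the seam at a fixed large distance from the midpoint, towards $A_0$. Its projection $o$ has injectivity radius bounded below by an absolute constant.

Seen from $\tilde o$, the arcs $J_0$ and $(A_1^\infty)^*$ are concentric and have sizes comparable to $l_0$. By the choice of $\tilde o$, the second is less than a third of the first. Moving the viewpoint by $\rho$ changes visual angles by $O(\rho)$. So if $C_0$ is large, $(A_1^\infty)^*\subset J_0$ as seen from every $p\in B(\tilde o,\rho)$.

Fix such a $p$ and define
$$\varepsilon_0=|J_0|,\qquad\varepsilon_{j+1}=C_1\delta\, l_j\,\varepsilon_j,$$
where $C_1$ is a large constant depending only on (W1). We take $\eta$ small enough that $C_1\delta\le1$. Since $\varepsilon_1=O(l_0^2)$, (W2) gives a window $J_1\subset A_1^\infty$ of size $\varepsilon_1$ when $\rho_0$ is small.

*The induction.* Let $1\le j\le k$. Suppose we have windows $J_{j-1}\subset A_{j-1}^\infty$ and $J_j\subset A_j^\infty$, of sizes $\varepsilon_{j-1}$ and $\varepsilon_j$, with $J_j^*\subset J_{j-1}$. Suppose also that $A_{j-1}$ is an entrance of a lift of $Y_{j-1}$ lying behind it.

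By (W1), and by the choice of $C_1$, the $\tau$-length of $J_j^*$ in $A_{j-1}^\infty$ is at least
$$c\,\varepsilon_j/\varepsilon_{j-1}\ge4\delta\, l_{j-1}.$$
So this parameter interval contains the feet of three lifted orthogeodesics from Lemma 6.1. They end on three boundary lines of the lifted block. These lines cut off disjoint arcs, each centered in the parameter $\tau$ at its foot. The middle one, which we call $A_{j+1}$, therefore satisfies
$$A_{j+1}^\infty\subset J_j^*. \tag{7}$$

If $d=\operatorname{dist}(A_{j-1},A_{j+1})$, the arc $A_{j+1}^\infty$ has $\tau$-length $2\log\coth(d/2)\ge e^{-d}$. By (W1),
$$|A_{j+1}^\infty|\ge c\,\varepsilon_{j-1}\,l_{j-1}l_{j+1}e^{-\mu}.$$
On the other hand $\varepsilon_{j+1}=C_1^2\delta^2\,l_{j-1}l_j\,\varepsilon_{j-1}$, and $l_j=e\,l_{j+1}$. Thus
$$\varepsilon_{j+1}\le C\delta^2e^{\mu}\,|A_{j+1}^\infty|\le C\eta\,|A_{j+1}^\infty|.$$
For $\eta$ small, (W2) gives a window $J_{j+1}\subset A_{j+1}^\infty$ of size $\varepsilon_{j+1}$. By (7), $J_{j+1}^*\subset J_j$. If $j+1<k$, the line $A_{j+1}$ is an entrance of a lift of $Y_{j+1}$, so the induction continues.

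*The simple geodesic.* Let $\tilde\gamma$ join an endpoint of $A_k$ to an endpoint of $A_{k+1}$. Its projection runs once through $P$ and once through each block, and spirals onto an exit in each of the last two blocks.

In each of these pieces it joins two different boundary curves and is homotopic, with ends sliding along the boundary, to a simple arc. It is therefore simple in each piece, and hence simple on $S$.

By (7), $A_{k+1}^\infty\subset(A_k^\infty)^*$ and $|A_k^\infty|\le\varepsilon_{k-1}$. So the endpoints of $\tilde\gamma$, seen from $p$, are antipodal up to an angle $\varepsilon_{k-1}$. Consequently
$$\operatorname{dist}(p,\tilde\gamma)\le C\varepsilon_{k-1}\le C\,l_0l_1\cdots l_{k-2}=C(C_0\rho)^{k-1}e^{-(k-1)(k-2)/2}.$$
As $k\ge cg$, this proves the theorem for $\rho_0$ small and $g_0$ large. ∎

## Appendix A: Completing a segment

*Proof of Lemma 5.2.* Let $(a,0]$ and $[0,b)$ be maximal intervals on which $\gamma$ is injective, and let $\tilde\gamma$ be a lift of $\gamma$.

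*Case 1: $\gamma$ is injective on $(a,b)$.* If $b<\infty$, then $\gamma(b)=\gamma(b')$ for some $b'\in(L,b)$, by (4). Continue the curve beyond $b$ by repeating the loop $\gamma[b',b]$ forever.

The lift then converges to the attracting fixed point of the deck transformation sending $\tilde\gamma(b')$ to $\tilde\gamma(b)$. The Busemann function of this fixed point is smaller at $\tilde\gamma(b)$ than at $\tilde\gamma(b')$. So the fixed point lies beyond their perpendicular bisector, and hence beyond the perpendicular to $\tilde\gamma$ at time $L$. Do the same at $a$ if $a>-\infty$.

Every compact part of the resulting curve becomes embedded after an arbitrarily small homotopy, which turns the repeated loops into spirals. Thus no two of its lifts have linked endpoints, and the geodesic with the same endpoints is simple. Its lift crosses the perpendiculars at times $\pm L$, so it passes within $Ce^{-L}$ of $\tilde\gamma(0)$.

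*Case 2: $\gamma$ is not injective on $(a,b)$.* A minimal interval $[a',b']\subset(a,b)$ with $a'<0<b'$ and $\gamma(a')=\gamma(b')$ gives a simple geodesic loop. It contains $\gamma[-L,L]$ by (4), and it is freely homotopic to a simple closed geodesic.

Drop perpendiculars from $\tilde\gamma(a')$ and $\tilde\gamma(b')$ to the corresponding axis. We obtain a symmetric quadrilateral whose two legs are identified on $S$. Every point of $\tilde\gamma[a',b']$ is within $2$ of one of the other three sides.

Suppose that $|t|\le L$ and that $\tilde\gamma(t)$ is within $2$ of a leg. By symmetry, $\operatorname{dist}(\gamma(t),\gamma(a'+b'-t))\le4$. By (4), $t$ is then within $2$ of $(a'+b')/2$.

So each of $[-L,-L+5]$ and $[L-5,L]$ contains a time at which $\tilde\gamma$ is within $2$ of the axis. As in Lemma 4.1, $\tilde\gamma(0)$ is within $Ce^{-L}$ of the axis. ∎

## Appendix B: The building block

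*Proof of Lemma 6.1.* We construct a cusped surface, pass to a cover, and then open the cusps.

*A surface with two cusps.* Take one-vertex triangulations of a torus and of a closed surface of genus $a$. Remove an open triangle from each, and join the holes by the six lateral triangles of an antiprism. The result has an exit vertex of degree $12$ and an entrance vertex of degree $b=12a$. Each of the two is joined by an edge to the exit vertex.

Replace the triangles by ideal triangles glued without shear. The triangulation then lifts to the Farey tessellation, and we may assume that $\infty$ is an entrance. Among any $b$ consecutive Farey neighbors of a rational, at least one is an exit.

*Density of exits.* We claim that every real $x$ is within $b^{-3}$ of an exit with denominator at most $2b^3$.

By Dirichlet's theorem there is a reduced fraction with denominator $q\le b^2$ at distance $\theta\le1/(qb^2)$ from $x$. Its neighbors on the side of $x$ have denominators $q'$ running through a residue class modulo $q$. They lie at distance $1/(qq')$ from the fraction.

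Put $q^*=\min\{b^3,1/(q\theta)\}$, so that $q^*\ge b^2$. Choose an exit among these neighbors with
$$q^*\le q'\le q^*+bq\le2b^3.$$
If $q^*=b^3$, then both $\theta$ and $1/(qq')$ lie in $[0,b^{-3}]$. Otherwise
$$0\le\theta-\frac1{qq'}=\frac{q'-q^*}{q\,q^*q'}\le\frac b{(q^*)^2}\le b^{-3}.$$
This proves the claim.

*A cover.* The vertical lines to exits of denominator at most $2b^3$ project to finitely many arcs, each with finitely many self-intersections. By residual finiteness, the fundamental group has a finite quotient $G$ in which all loops formed at these self-intersections are nontrivial.

Put $M=|G|$. There is a homomorphism to $\mathbb Z/M$ sending the two peripheral classes to $\pm1$. Pass to the regular cover defined by the kernel of the combined map to $G\times\mathbb Z/M$. There all lifts of our arcs are simple. Both peripheral classes have order $M$ in the deck group, so the cover has equally many entrance and exit cusps. Their widths are $N=bM$ and $N'=12M$ respectively.

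Between the horocycles of length $1$, each of our arcs has length at most $\log(4NN'b^6)$. On the entrance horocycles of length $1$, consecutive feet are at most $2/(Nb^3)$ apart.

*Opening the cusps.* Keep the other Fenchel–Nielsen parameters fixed, and replace the entrance and exit cusps by geodesics of lengths $\ell$ and $\ell'$. As $\ell,\ell'\to0$, the metrics converge on compact sets.

The curves $\{|f|=1\}$ lie at distances $\log(2/\ell)+o(1)$ and $\log(2/\ell')+o(1)$ from the boundary, and they converge to the horocycles of length $1$. The orthogeodesics in the classes of our finitely many arcs are simple and converge to those arcs. Projection from $\{|f|=1\}$ to an entrance multiplies lengths by $\ell(1+o(1))$.

So for small $\ell^*$ the required properties hold with
$$\delta=\frac3{Nb^3},\qquad\mu=\log(4NN'b^6)+2.$$
Finally $\delta^2e^\mu=36e^2/a$, which is at most $\eta$ for large $a$. ∎
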